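\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\arc}[1]{\gamma_{#1}}
\newcommand{\len}[1]{\ell_{#1}}
\newcommand{\seg}[1]{\overline{#1}}
\newcommand{\setm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the ropelength bound]
{A triangle gives a short proof\\ of the ropelength bound for knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using a covering space and the angle sum of a triangle, we prove that every
nontrivial knot has ropelength at least $5\pi>15.7$. This gives a short proof
of the bound $15.66$ of Denne, Diao and Sullivan, including the existence of
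the quadrisecant on which it depends.
\end{abstract}

\maketitle

\section{Introduction}

The ropelength problem asks how much rope of unit diameter is needed to tie a
knot. Following Gonzalez and Maddocks~\cite{gm}, the \emph{thickness} of a
closed space curve is the infimum of the diameters of the circles through three
of its points. Its \emph{ropelength} is its length divided by its thickness.
(Authors who measure thickness by radius get values twice as large as ours.)

For nontrivial knots, Litherland, Simon, Durumeric and Rawdon~\cite{lsdr} proved
the lower bound $5\pi/2$. Cantarella, Kusner and Sullivan~\cite{cks} raised this
to $10.726$, and Diao~\cite{diao} to~$12$. Denne, Diao and Sullivan~\cite{dds}
then reached $15.66$, close to the value of about $16.37$ found numerically for
the trefoil. Klotz~\cite{klotz} reports a recent improvement by Schoen to
about $15.756$. I know that work only from this report; the aim here is a simple
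proof, not the best constant.

The proof in~\cite{dds}, surveyed in~\cite{survey}, has two parts. The
topological part is Denne's theorem~\cite{denne} that the knot has an alternating
quadrisecant whose middle secant is essential, a notion due to
Kuperberg~\cite{kup}. This takes a separate paper, which analyzes the set of
trisecants of a generic polygon and then passes to a limit. The geometric part
finds shortest paths around balls, bounds the length of an essential arc by a
function of its chord, and minimizes the resulting sum numerically.

Here we keep this outline and simplify both parts. First, we call a secant
essential if it fails to lift to a certain space built from a cover of the knot
complement. With this definition, the ray argument of Pannwitz~\cite{pann},
Schmitz~\cite{schmitz} and Denne, in the form Petrunin and Stadler~\cite{ps} give
for generic polygons, applies directly to a thick knot and also yields an
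essential middle secant. The knot is never perturbed or approximated.

Second, an essential secant $bc$ forces an arc of the knot to go around some
further point $p$ of the knot, as observed in~\cite{dds}. We ask where along the
knot $p$ lies, and measure lengths by the angles seen from the vertices of the
triangle $bcp$. In the principal case the total is $6\pi$ minus the angle sum of
the triangle. This replaces the sharp estimate \cite[Lemma~8.2]{dds} and the
numerical minimization, and gives the bound~$5\pi$.

We quote only the two standard theorems stated in Section~\ref{sec:defs}.
Whatever we borrow from the papers above is credited where it appears and
proved in full.

\section{Definitions and background}\label{sec:defs}

A \emph{knot} $K$ is a simple closed curve in $\R^3$ with a chosen orientation.
For $a,b\in K$ we write $\arc{ab}$ for the closed subarc running forward from $a$
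to~$b$ (a single point if $a=b$), $\len{ab}$ for its length, and $\seg{ab}$ for
the straight segment.

\begin{definition}
A \emph{secant} $ab$ is any pair of points of $K$, possibly equal.
An \emph{alternating quadrisecant} $abcd$ consists of four distinct points of $K$
which lie in the order $a,b,c,d$ on a line and, for one orientation of~$K$, in
the cyclic order $a,c,b,d$ on the knot. We always give $K$ that orientation.
\end{definition}

\begin{theorem}[{\cite[Lemmas 2 and 4]{cks}}]\label{thm:tube}
A knot of unit thickness is $C^{1,1}$, and its open normal disks of
radius~$\frac12$ form an embedded tube.
\end{theorem}

This tube $N$ is an open solid torus with core $K$. It consists of all points at
distance less than $\frac12$ from~$K$. Knottedness will enter only through the
following classical consequence of Dehn's lemma and the loop theorem.

\begin{theorem}[{see \cite[Section 4B]{rolfsen}}]\label{thm:loop}
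If $N$ is a tubular neighborhood of a nontrivial tame knot $K$, then the map
$\pi_1(N\setm K)\to\pi_1(\R^3\setm K)$ is injective.
\end{theorem}

\section{Length bounds in terms of angles}

An arc of a thick knot is at least as long as the angle it subtends at any other
point of the knot. This is \cite[Lemma~3.3 and Corollary~3.4]{dds}; the same
calculation gives a second inequality, which we will use once.

\begin{lemma}\label{lem:angle}
Let $K$ have unit thickness, let $p\in K\setm\arc{xy}$, and let $\Theta$ be the
length of the radial projection of the path $\arc{xy}$ to the unit sphere
about~$p$. Then
\begin{equation}\label{eq:angle}
\len{xy}\ \ge\ \Theta\ \ge\ \angle xpy.
\end{equation}
If $\Theta\ge\pi/2$, then also
\begin{equation}\label{eq:radial}
\len{xy}\ \ge\ |x-p|+\Theta-\pi/2.
\end{equation}
\end{lemma}

\begin{proof}
Traverse $\arc{xy}$ at unit speed. Let $\rho$ be the distance to $p$, let $\psi$
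be the angle between the tangent and the outward radial direction, and let
$\theta$ be the projected length covered so far. Then $\rho'=\cos\psi$ and
$\rho\theta'=\sin\psi$. When $\sin\psi\ne0$, the circle through $p$ tangent to
$K$ at the moving point has diameter $\rho/\sin\psi$. This is at least $1$,
because the circle is a limit of circles through three points of~$K$. So
$\theta'\le1$ and $\len{xy}\ge\Theta$. Since $\angle xpy$ is the spherical
distance between the ends of the projected path, \eqref{eq:angle} follows.

Next, $(\rho\cos\theta)'=\cos(\psi+\theta)\ge-1$. As $\rho\cos\theta$ starts at
$|x-p|$, it takes length at least $|x-p|$ to reach $\theta=\pi/2$. The rest of
the arc has length at least $\Theta-\pi/2$.
\end{proof}

The next bounds are also found in \cite[Theorem~3.5 and Lemma~4.5]{dds}.

\begin{corollary}\label{cor:three}
If $abcd$ is an alternating quadrisecant of a knot of unit thickness, then
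$\len{ac}\ge\pi$, $\len{bd}\ge\pi$ and $\len{da}\ge\pi+|b-c|$.
\end{corollary}

\begin{proof}
By \eqref{eq:angle}, $\len{ac}\ge\angle abc=\pi$ and $\len{bd}\ge\angle bcd=\pi$.
Consider the planes through $c$ and $b$ normal to the quadrisecant. The arc
$\arc{da}$ meets the first at a point $x$ and later meets the second at a
point~$y$. Thus
\[
\len{da}\ \ge\ \angle dcx+|x-y|+\angle yba\ \ge\ \pi/2+|b-c|+\pi/2. \qedhere
\]
\end{proof}

\section{Essential secants}

From now on, $K$ is a nontrivial knot of unit thickness and length $L$, and $N$
is its tube. We begin by unwrapping the knot complement as far as possible while
keeping one copy of $N$ intact.

\begin{proposition}\label{pr:cover}
There are a Hausdorff space $M$ containing $N$ and a local homeomorphism
$\Pi\colon M\to\R^3$, equal to the identity on $N$, such that:
\begin{enumerate}
\item[(i)] $\Pi$ is a covering map over $\R^3\setm K$;
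\item[(ii)] each point of $K$ has exactly one preimage;
\item[(iii)] the loop $K\subset N$ has infinite order in $\pi_1(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $T=N\setm K$, and let $Y$ be the connected cover of $\R^3\setm K$
corresponding to the image of $\pi_1(T)$. The inclusion of $T$ lifts to an open
embedding $T\to Y$. The induced map $\pi_1(T)\to\pi_1(Y)$ is onto by the choice
of $Y$, and injective by Theorem~\ref{thm:loop}. Glue $N$ to $Y$ along $T$ to
get $M$, and let $\Pi$ be the covering map on $Y$ and the identity on~$N$.

Then (i) and (ii) hold. The space $M$ is Hausdorff because two distinct points
with the same image both lie in the open Hausdorff subset $Y$. By van Kampen's
theorem, $\Z=\pi_1(N)\to\pi_1(M)$ is an isomorphism, which gives~(iii).
\end{proof}

\begin{definition}
A \emph{lift} of a set $S\subset\R^3$ is a continuous map $\sigma\colon S\to M$
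such that $\Pi\circ\sigma$ is the identity. A secant $ab$ is \emph{essential} if
the segment $\seg{ab}$ has no lift.
\end{definition}

The condition is symmetric in $a$ and $b$, and makes sense however the segment
meets~$K$. It is a variant of the notions in \cite{kup,dds}, which are defined by
spanning disks; we will not need to compare it with them. Everything we use
follows from three routine facts about lifts.

\begin{lemma}\label{lem:lift}
\leavevmode
\begin{enumerate}
\item[(a)] Two lifts of a connected set which agree at one point are equal.
In particular, a connected set meeting $K$ has at most one lift.
\item[(b)] A lift of a closed segment extends to a convex open neighborhood.
\item[(c)] If a segment or ray starting at $x\in K$ has no lift, then it has a
first point $p$ for which $\seg{xp}$ has no lift, and $p\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set where the lifts agree is open since $\Pi$ is locally injective, and
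closed since $M$ is Hausdorff. By~(ii), they agree at any point of $K$.

(b) The lifted segment $S$ is compact. The set of pairs $(m,m')$ with $m\ne m'$
and $\Pi m=\Pi m'$ is closed in $M\times M$ and misses $S\times S$, so it misses
$O\times O$ for some open $O\supset S$. Then $(\Pi|_O)^{-1}$ is a lift of an open
set, which contains an $\eps$-neighborhood of the segment.

(c) By (b), the points $z$ for which $\seg{xz}$ lifts form a relatively open
initial interval, and by (a) their lifts combine to a lift of this interval. So
there is a first point $p$ outside it. If $p\notin K$, then by~(i) a ball about
$p$ is evenly covered, and the lift continues to $p$ in one of its sheets, a
contradiction.
\end{proof}

\begin{corollary}\label{cor:closed}
The essential secants form a closed subset of $K\times K$, and every essential
secant $ab$ has $|a-b|\ge1$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:lift}(b), having a lift is an open condition on segments.
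If $|a-b|<1$, then $\seg{ab}$ lies in $N$, so it lifts.
\end{proof}

\section{The first essential secant along an arc}

At the moment a secant becomes essential, the knot cuts it into two essential
secants. The results of this section are the counterparts, for our definition,
of \cite[Theorem~7.1 and Lemma~8.1]{dds}.

\begin{lemma}\label{lem:first}
If $xy$ is essential, then there are points $q\in\arc{xy}$ and
$p\in K\setm\arc{xq}$ such that $p$ lies in the interior of $\seg{xq}$ and both
$xp$ and $pq$ are essential. In particular, $\len{xq}\ge\pi$ and $|x-q|\ge2$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:closed}, there is a first point $q$ of $\arc{xy}$ with $xq$
essential, and $q\ne x$. Let $p\in\seg{xq}\cap K$ be given by
Lemma~\ref{lem:lift}(c), so that $xp$ is essential.

Suppose $\seg{pq}$ lifts, as it does if $p=q$. Then some convex open set
$V\supset\seg{pq}$ has a lift $\sigma_V$. Choose $z\in V$ on $\seg{xp}$ with
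$z\ne p$. Since $\seg{xz}$ lifts, some convex open set $U\supset\seg{xz}$ has a
lift $\sigma_U$. Now take $q'$ on $K$ just before $q$, so close that $q'\in V$
and $\seg{xq'}$ contains a point $z'\in U\cap V$. The segment $\seg{xq'}$ has a
lift, which by Lemma~\ref{lem:lift}(a) equals $\sigma_U$ on $\seg{xz'}$ and
$\sigma_V$ on~$\seg{z'q'}$. Thus $\sigma_U$ and $\sigma_V$ agree at $z'$, hence
on the convex set $U\cap V$. Together they lift $\seg{xq}$, a contradiction.

So $p\ne q$ and $pq$ is essential. As $xp$ is essential, the choice of $q$ gives
$p\notin\arc{xq}$. The two inequalities follow from \eqref{eq:angle} and
Corollary~\ref{cor:closed}.
\end{proof}

\begin{corollary}\label{cor:ess}
If $xy$ is essential, then $\len{xy}\ge\pi$ and $\len{xy}\ge\pi+2-|x-y|$.
\end{corollary}

\begin{proof}
With $q$ as above, $\len{xy}\ge\pi+|q-y|$ and $|q-y|\ge2-|x-y|$.
\end{proof}

\section{Existence of an alternating quadrisecant}

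We now prove the version of Denne's theorem~\cite{denne} that we need. The
argument is the one in \cite[Section~3]{ps}, carried out in $M$ instead of the
knot complement.

\begin{theorem}\label{thm:quad}
The knot $K$ has an alternating quadrisecant $abcd$ with $bc$ essential.
\end{theorem}

\begin{proof}
The pairs $(a,b)$ of distinct points of $K$ form an open annulus $A$, with
coordinates $(b,\len{ab})\in K\times(0,L)$. Let $R_{ab}$ be the ray from $b$
pointing directly away from~$a$. Define
\begin{align*}
E&=\{(a,b)\in A: bc \text{ is essential for some } c\in R_{ab}\cap\arc{ab}\},\\
F&=\{(a,b)\in A: bd \text{ is essential for some } d\in R_{ab}\cap\arc{ba}\}.
\end{align*}
By Corollary~\ref{cor:closed} and the compactness of $K$, these sets are closed
in $A$, with $\len{ab}\ge1$ on $E$ and $\len{ba}\ge1$ on~$F$. A point of
$E\cap F$ gives four distinct collinear points in the cyclic order $a,c,b,d$,
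with $bc$ and $bd$ essential. Then $abcd$ or $abdc$ is the desired quadrisecant,
according as $c$ or $d$ comes first on the ray.

Suppose instead that $E\cap F$ is empty. For small $\eps>0$, the closed sets
$F\cup\{\len{ab}\le\eps\}$ and $E\cup\{\len{ba}\le\eps\}$ are disjoint. Take a
smooth function on $A$ equal to $0$ on the first and $1$ on the second. The
preimage of a regular value in $(0,1)$ is a finite union of circles. It misses
$E\cup F$ and separates the two ends of $A$, so one of the circles,
$t\mapsto(a_t,b_t)$, is homologically nontrivial in~$A$. Thus $b_t$ winds a
nonzero number of times around $K$, and by Proposition~\ref{pr:cover}(iii) this
loop is not contractible in~$M$.

Since $(a_t,b_t)\notin E\cup F$, Lemma~\ref{lem:lift}(c) shows that the ray
$R_{a_tb_t}$ has a lift~$\sigma_t$. Let $v_t$ be its unit direction, and put
\[
H(t,u)=\sigma_t(b_t+uv_t),\qquad u\ge0.
\]
This map is continuous. Indeed, the lift of any initial segment of one ray
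extends to a neighborhood by Lemma~\ref{lem:lift}(b), and by~(a) this extension
agrees with $\sigma_t$ on the corresponding segments of nearby rays. So the loop
$H(t,0)=b_t$ is homotopic in $M$ to a loop lying over the exterior of a closed
ball containing~$K$. That exterior is simply connected and $\Pi$ is a covering
over it, so the latter loop is contractible. This is a contradiction.
\end{proof}

\section{Main result}

\begin{theorem}\label{thm:main}
Every nontrivial knot has ropelength at least $5\pi$, and in particular more
than $15.66$.
\end{theorem}

\begin{proof}
A knot of zero thickness has infinite ropelength, so we may rescale to unit
thickness. Take the quadrisecant $abcd$ of Theorem~\ref{thm:quad}.
Lemma~\ref{lem:first}, applied to $cb$, gives $q\in\arc{cb}$ and
$p\in K\setm\arc{cq}$, with $p$ in the interior of $\seg{cq}$ and with $cp$ and
$pq$ essential. In the sum
\[
L=\len{ac}+\len{cq}+\len{qb}+\len{bd}+\len{da},
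\]
every term other than $\len{qb}$ is at least $\pi$, by Corollary~\ref{cor:three}
and Lemma~\ref{lem:first}. If $p\in\arc{qb}$, then also
$\len{qb}\ge\len{qp}\ge\pi$ by Corollary~\ref{cor:ess}, and we are done.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6]
\coordinate (a) at (-1,0);
\coordinate (b) at (0,0);
\coordinate (c) at (1,0);
\coordinate (d) at (2,0);
\coordinate (p) at (0.5,0.866);
\coordinate (q) at (0,1.732);
\fill[black!10] (b)--(c)--(p)--cycle;
\draw[dashed] (a)--(d) (c)--(q) (b)--(p);
\draw[thick] (c) arc (-60:240:1) arc (180:480:1) arc (60:360:1);
\foreach \v in {a,b,c,d,p,q} \fill (\v) circle (0.035);
\node[left] at (a) {$a$};
\node[below left] at (b) {$b$};
\node[below right] at (c) {$c$};
\node[right] at (d) {$d$};
\node at (0.56,1.07) {$p$};
\node[above left] at (q) {$q$};
\node at (0.22,0.12) {\scriptsize $B$};
\node at (0.78,0.12) {\scriptsize $C$};
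\node at (0.5,0.6) {\scriptsize $P$};
\end{tikzpicture}
\caption{A schematic view of the case $p\in\arc{da}$. The vertices of the
triangle $bcp$ cut the knot into three arcs. Each goes around the opposite
vertex, so their lengths are at least $2\pi-B$, $2\pi-C$ and $2\pi-P$.}
\label{fig:triangle}
\end{figure}

Otherwise $b$, $c$ and $p$ are distinct. Let $B$, $C$ and $P$ be the angles of
the possibly degenerate triangle $bcp$, as in Figure~\ref{fig:triangle}. The
points $a$, $d$ and $q$ lie on extensions of its sides, so
\[
\angle abp=\pi-B,\qquad \angle dcp=\pi-C,\qquad \angle qpb=\pi-P=B+C.
\]
By \eqref{eq:angle}, $\len{qb}\ge B+C$. There are three arcs on which $p$ may lie.

\smallskip
\emph{Suppose $p\in\arc{da}$.} Viewing $\arc{dp}$ from $c$ and $\arc{pa}$ from
$b$, we get $\len{da}\ge(\pi-C)+(\pi-B)$ by~\eqref{eq:angle}. Thus
$\len{qb}+\len{da}\ge2\pi$, and $L\ge5\pi$.

\smallskip
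\emph{Suppose $p\in\arc{ac}$.} Viewing $\arc{ap}$ from $b$ and applying
Corollary~\ref{cor:ess} to $pc$, we get $\len{ac}\ge(\pi-B)+\pi$. Thus
$\len{qb}+\len{ac}\ge2\pi$, and $L\ge5\pi$.

\smallskip
\emph{Suppose $p\in\arc{bd}$.} Here we estimate $\len{qd}$ in two ways. Applying
Corollary~\ref{cor:ess} to $qp$ and viewing $\arc{pd}$ from $c$, we get
\[
\len{qd}\ \ge\ \bigl(\pi+2-|q-p|\bigr)+(\pi-C).
\]
On the other hand, the projection of $\arc{qd}$ from $c$ has length at least
$\angle qcb+\angle bcd=C+\pi$, so \eqref{eq:radial} gives
\[
\len{qd}\ \ge\ |q-c|+C+\pi/2.
\]
Add these, using $|q-c|-|q-p|=|p-c|\ge1$, to get $\len{qd}\ge5\pi/4+3/2$.
This exceeds $2\pi-1$ because $\pi<10/3$. Finally $bc$ is essential, so
$\len{da}\ge\pi+1$ by Corollaries~\ref{cor:three} and~\ref{cor:closed}. Hence
\[
L=\len{ac}+\len{cq}+\len{qd}+\len{da}\ >\ \pi+\pi+(2\pi-1)+(\pi+1)=5\pi.\qedhere
\]
\end{proof}

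\end{document}
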